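\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\oq}{\overline{q}}
\newcommand{\oK}{\overline{K}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the overdamped limit\\ of the Langevin quasi-stationary distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
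\maketitle

\begin{abstract}
Consider a Langevin process killed when its position leaves a bounded $\cC^2$ domain of $\R^d$. Ramil proved that, as the friction tends to infinity, its quasi-stationary distribution (QSD) converges to the product of the overdamped QSD and the Maxwellian, and that the rescaled exit rate converges to the overdamped one. We give a short proof of this theorem under the same hypotheses. It uses no estimate on the transition density or on the density of the QSD. One integration by parts controls the velocity of the surviving trajectories uniformly in the initial condition, and the limiting equation itself rules out mass on the boundary.
\end{abstract}

\noindent\textbf{Keywords:} Langevin process; quasi-stationary distribution; high friction limit.

\section{Introduction}

A standard model for particles of unit mass in contact with a heat bath is the Langevin dynamics
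\begin{equation}\label{eq:L}
\left\{
\begin{aligned}
\dd q^{(\gamma)}_t&=p^{(\gamma)}_t\,\dd t,\\
\dd p^{(\gamma)}_t&=F(q^{(\gamma)}_t)\,\dd t-\gamma p^{(\gamma)}_t\,\dd t+\sqrt{2\gamma\beta^{-1}}\,\dd B_t.
\end{aligned}
\right.
\end{equation}
Here positions and velocities lie in $\R^d$, the force $F$ need not be a gradient, $\gamma>0$ is the friction, $\beta>0$ is the inverse temperature, and $B$ is a Brownian motion. For large $\gamma$, the position at time $\gamma t$ is close in law to the solution of the overdamped equation~\cite{Nelson}
\begin{equation}\label{eq:OL}
\dd\oq_t=F(\oq_t)\,\dd t+\sigma\,\dd B_t,\qquad \sigma:=\sqrt{2\beta^{-1}},
\end{equation}
while the law of the velocity is close to the Maxwellian
\[
\cM(\dd p):=(2\pi\beta^{-1})^{-d/2}\,\e^{-\beta|p|^2/2}\,\dd p.
\]

When the position stays for a long time in a region $\cO$, the local equilibrium that the system reaches is described by a quasi-stationary distribution (QSD). For~\eqref{eq:L}, Leli\`evre, Ramil and Reygner~\cite{LRR2} proved that there is exactly one QSD $\mu^{(\gamma)}$ on the cylinder $D:=\cO\times\R^d$. Ramil~\cite{Ramil} then proved that
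\[
\mu^{(\gamma)}\underset{\gamma\to\infty}{\longrightarrow}\overline{\mu}\otimes\cM,
\]
where $\overline{\mu}$ is the QSD of~\eqref{eq:OL} on $\cO$, and found the asymptotics of the exit rate. The result is reviewed in~\cite[Section~3.2]{Survey}, and we know of no other proof of it. For the process without killing, Birrell and Wehr~\cite{BW} obtained the limit of the joint finite-dimensional distributions of position and velocity, and Monmarch\'e and Ramil~\cite{MR} obtained the limit of the stationary distribution, with a rate.

The main work in~\cite{Ramil} is to show that the measures $\mu^{(\gamma)}$ are tight in the open set $D$: mass must escape neither to infinite velocities nor to $\partial\cO$. This is deduced from three uniform estimates on the density of $\mu^{(\gamma)}$, which rest on the Gaussian upper bound of~\cite[Theorem~2.19]{LRR1} for the hypoelliptic transition density. The joint limit of position and velocity is proved there separately, by means of an auxiliary equation with a perturbed noise and a maximal inequality for the Ornstein--Uhlenbeck process.

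We replace all these tools by two observations.
\begin{enumerate}
\item \emph{The initial velocity can be traded for the displacement.} Using the integrating factor $\e^{\gamma t}-1$ in place of $\e^{\gamma t}$ gives a formula for the final velocity in which the initial velocity does not appear. The displacement appears instead, and on a surviving trajectory it is at most the diameter of $\cO$. This formula (Lemma~\ref{lem:velocity}) gives the tightness of the velocity, its Maxwellian limit, and its asymptotic independence from the position.
\item \emph{No estimate near $\partial\cO$ is needed.} We take limits in $\R^{2d}$, allowing mass on the boundary. The quasi-stationarity equation still passes to the limit, because the overdamped process started on $\partial\cO$ leaves $\overline{\cO}$ at once. The limiting equation then shows that the boundary carries no mass.
\end{enumerate}

Several ingredients are borrowed. From~\cite{Ramil} we keep the plan of identifying limit points through the uniqueness of $\overline{\mu}$, the use of the continuous mapping theorem for the survival event, and the idea of bounding the exit rate by a probability of return to a compact set. The convergence of the position follows Nelson's argument~\cite[Chapter~10]{Nelson}. Limits of QSDs in a space containing the absorbing set are familiar from small noise problems, see~\cite{FS}. Like~\cite{Ramil}, we obtain no rate of convergence.

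Section~\ref{sec:results} contains the statements and Section~\ref{sec:proofs} the proofs.

\section{Main results}\label{sec:results}

Sections~\ref{sec:OL} and~\ref{sec:Lang} quote the two existence and uniqueness theorems which define the objects under study. Apart from these, we use only textbook facts on Brownian motion and weak convergence. The results to be proved are stated in Section~\ref{sec:main}.

We write $\PP_\theta$ and $\E_\theta$ when a process starts from the law $\theta$, and $\PP_x$ and $\E_x$ when $\theta=\delta_x$. We set $\theta(f):=\int f\,\dd\theta$, and $\cC_T$ denotes the space $\cC([0,T],\R^d)$ with the supremum norm.

\subsection{The QSD of the overdamped process}\label{sec:OL}

\begin{definition}[QSD]
Let $X$ be a Markov process with continuous paths and let $\tau$ be its first exit time from an open set $E$. A probability measure $\mu$ on $E$ is a QSD of $X$ on $E$ if
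\[
\PP_\mu(X_t\in\cdot\,,\ \tau>t)=\PP_\mu(\tau>t)\,\mu\qquad\text{for all }t\geq0.
\]
\end{definition}

We work under the hypotheses of~\cite{Ramil}.

\begin{hypothesis}\label{hyp:F}
The force $F:\R^d\to\R^d$ is of class $\cC^\infty$.
\end{hypothesis}

\begin{hypothesis}\label{hyp:O}
The set $\cO\subset\R^d$ is open, bounded, connected and of class $\cC^2$.
\end{hypothesis}

Let $\overline{\tau}$ be the first exit time of $\oq$ from $\cO$. The next result is classical, see~\cite{GQZ,CCV} and the account in~\cite[Section~2.1]{LRR2}.

\begin{theorem}[Overdamped QSD]\label{thm:OL}
Under Hypotheses~\ref{hyp:F} and~\ref{hyp:O}, the process~\eqref{eq:OL} has exactly one QSD $\overline{\mu}$ on $\cO$. There is $\overline{\lambda}_0\in(0,\infty)$ such that $\PP_{\overline{\mu}}(\overline{\tau}>t)=\e^{-\overline{\lambda}_0t}$ for all $t\geq0$.
\end{theorem}

\subsection{The QSD of the Langevin process}\label{sec:Lang}

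Let $\tau^{(\gamma)}$ be the first exit time of $(q^{(\gamma)},p^{(\gamma)})$ from $D=\cO\times\R^d$.

\begin{theorem}[Langevin QSD, \cite{LRR2}]\label{thm:Lang}
Under Hypotheses~\ref{hyp:F} and~\ref{hyp:O}, for each $\gamma>0$ the process~\eqref{eq:L} has exactly one QSD $\mu^{(\gamma)}$ on $D$. There is $\lambda_0^{(\gamma)}\in(0,\infty)$ such that $\PP_{\mu^{(\gamma)}}(\tau^{(\gamma)}>t)=\e^{-\lambda_0^{(\gamma)}t}$ for all $t\geq0$.
\end{theorem}

This theorem serves only to define $\mu^{(\gamma)}$ and $\lambda_0^{(\gamma)}$. We use neither the uniqueness of $\mu^{(\gamma)}$ nor the fact that it has a density.

\subsection{Main result: the overdamped limit}\label{sec:main}

The first statement concerns the process without killing, so it needs a global condition on the force.

\begin{hypothesis}\label{hyp:Lip}
The force $F$ is bounded and Lipschitz continuous on $\R^d$.
\end{hypothesis}

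\begin{theorem}[Joint limit of position and velocity]\label{thm:process}
Assume Hypothesis~\ref{hyp:Lip}. Let $T>0$ and $\gamma_n\to\infty$. Let $\theta_n$ be probability measures on $\R^{2d}$ converging weakly to a probability measure $\theta$ with position marginal $m$. Then the law of
\[
\Big(\big(q^{(\gamma_n)}_{\gamma_nt}\big)_{t\in[0,T]},\ p^{(\gamma_n)}_{\gamma_nT}\Big)\quad\text{under }\PP_{\theta_n}
\]
converges weakly on $\cC_T\times\R^d$ to the law of $((\oq_t)_{t\in[0,T]},Z)$, where $\oq$ solves~\eqref{eq:OL} with $\oq_0\sim m$, and $Z\sim\cM$ is independent of $\oq$.
\end{theorem}

The case $\theta_n=\delta_x$ is the first of the two theorems of~\cite[Section~2.3]{Ramil}. The second, which is the main theorem of that paper, is the following.

\begin{theorem}[Overdamped limit of the QSD]\label{thm:main}
Under Hypotheses~\ref{hyp:F} and~\ref{hyp:O}, as $\gamma\to\infty$,
\[
\mu^{(\gamma)}\longrightarrow\overline{\mu}\otimes\cM\quad\text{weakly on }D,
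\qquad\text{and}\qquad
\gamma\lambda_0^{(\gamma)}\longrightarrow\overline{\lambda}_0.
\]
\end{theorem}

We prove Theorem~\ref{thm:process} in Section~\ref{sec:pf-process} and Theorem~\ref{thm:main} in Section~\ref{sec:pf-main}.

\section{Proofs}\label{sec:proofs}

Hypothesis~\ref{hyp:Lip} is in force from now on. This is no restriction in Theorem~\ref{thm:main}: multiplying $F$ by a smooth compactly supported function equal to $1$ near $\overline{\cO}$ changes neither killed process.

Set $(Q_t,P_t):=(q^{(\gamma)}_{\gamma t},p^{(\gamma)}_{\gamma t})$, leaving the dependence on $\gamma$ implicit. In terms of the Brownian motion $W_t:=\gamma^{-1/2}B_{\gamma t}$, equation~\eqref{eq:L} becomes
\begin{equation}\label{eq:scaled}
\dd Q_t=\gamma P_t\,\dd t,\qquad
\dd P_t=-\gamma^2P_t\,\dd t+\gamma\,\dd N_t,\qquad
N_t:=\int_0^tF(Q_s)\,\dd s+\sigma W_t.
\end{equation}
Since only laws matter, we drive~\eqref{eq:scaled} by the same Brownian motion $W$ for all $\gamma$, independent of the initial conditions. The vector $Z\sim\cM$ is independent of everything else.

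\subsection{Proof of Theorem~\ref{thm:process}}\label{sec:pf-process}

We begin with the key lemma. For $T>0$, define
\[
k(s):=\gamma\,\frac{\e^{\gamma^2s}-1}{\e^{\gamma^2T}-1}\quad(0\leq s\leq T),
\qquad
G_T:=\sigma\int_0^Tk(s)\,\dd W_s.
\]

\begin{lemma}[Final velocity]\label{lem:velocity}
For all $\gamma,T>0$ and every initial condition, almost surely,
\begin{equation}\label{eq:velocity}
|P_T-G_T|\leq\frac1\gamma\left(\frac{|Q_T-Q_0|}{T}+\|F\|_\infty\right).
\end{equation}
Moreover, $\E|G_T|^2\leq d\beta^{-1}$, and $(W,G_T)$ converges in law to $(W,Z)$ in $\cC_T\times\R^d$ as $\gamma\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:scaled},
\[
\dd\big[(\e^{\gamma^2s}-1)P_s\big]
=\gamma^2P_s\,\dd s+\gamma(\e^{\gamma^2s}-1)\,\dd N_s
=\gamma\,\dd Q_s+\gamma(\e^{\gamma^2s}-1)\,\dd N_s.
\]
The bracket vanishes at $s=0$, so integrating over $[0,T]$ gives
\[
P_T=\frac{\gamma\,(Q_T-Q_0)}{\e^{\gamma^2T}-1}+\int_0^Tk(s)F(Q_s)\,\dd s+G_T.
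\]
Since $0\leq k(s)\leq\gamma\e^{-\gamma^2(T-s)}$, we have $\int_0^Tk\leq1/\gamma$ and $\int_0^Tk^2\leq1/2$. Together with $\e^{\gamma^2T}-1\geq\gamma^2T$, this proves~\eqref{eq:velocity} and the moment bound.

The pair $(W,G_T)$ is centred Gaussian. The covariance of $W_t$ and $G_T$ is $\sigma(\int_0^tk)I_d$, which tends to $0$. The covariance matrix of $G_T$ is $\sigma^2(\int_0^Tk^2)I_d$, which tends to $\beta^{-1}I_d$: indeed $\int_0^Tk^2\to\int_0^\infty\e^{-2r}\dd r=1/2$, by the substitution $r=\gamma^2(T-s)$ and dominated convergence. So the finite-dimensional distributions converge to those of $(W,Z)$. The laws of the pairs are tight because both families of marginals are.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Take $\gamma=\gamma_n$ and $(Q_0,P_0)\sim\theta_n$, and let $U:=Q-Q_0$. Integrating~\eqref{eq:scaled} gives $P=P_0+\gamma(N-U)$, that is, $\dot U=\gamma P_0+\gamma^2(N-U)$. Solving this linear equation, with $U_0=N_0=0$, we get
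\[
U_t=\frac{1-\e^{-\gamma^2t}}{\gamma}\,P_0+\int_0^\infty\e^{-r}N_{(t-r/\gamma^2)^+}\,\dd r.
\]
Let $\omega$ be the modulus of continuity of $W$ on $[0,T]$. The remainder $R:=U-N$ then satisfies
\[
\sup_{t\leq T}|R_t|\leq\frac{|P_0|}{\gamma}+\frac{\|F\|_\infty}{\gamma^2}+\sigma\int_0^\infty\e^{-r}\omega(r/\gamma^2)\,\dd r.
\]
This tends to $0$ in probability, since the laws of $P_0$ are tight and, almost surely, $\omega$ is bounded with $\omega(0+)=0$.

For $w\in\cC_T$, let $\Psi(w)$ be the solution $z$ of $z_t=w_t+\int_0^tF(z_s)\,\dd s$. The map $\Psi:\cC_T\to\cC_T$ is continuous by Gr\"onwall's lemma, and $Q=\Psi(Q_0+\sigma W+R)$. As $Q_0$ is independent of $(W,G_T)$, Lemma~\ref{lem:velocity} shows that $(Q_0,W,G_T)$ converges in law to the independent triple $(\oq_0,W,Z)$. Hence $(Q,G_T)$ converges in law to $(\Psi(\oq_0+\sigma W),Z)$, which has the law of $(\oq,Z)$. In particular the laws of $Q_T-Q_0$ are tight, so $P_T-G_T\to0$ in probability by~\eqref{eq:velocity}. Thus $(Q,P_T)$ has the same limit.
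\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pf-main}

For $T>0$, let $\cA_T:=\{w\in\cC_T: w_t\in\cO\text{ for all }t\in[0,T]\}$, an open subset of $\cC_T$. For $x=(q,p)\in\R^{2d}$ and a bounded or nonnegative measurable function $f$ on $\R^{2d}$, set
\[
K^{(\gamma)}_Tf(x):=\E_x\big[f(Q_T,P_T)\ind_{Q\in\cA_T}\big],
\qquad
\oK_Tf(x):=\E_q\big[f(\oq_T,Z)\ind_{\oq\in\cA_T}\big].
\]
When $x\in D$, the two events are $\{\tau^{(\gamma)}>\gamma T\}$ and $\{\overline{\tau}>T\}$. We need two standard facts, whose proofs are recalled in Section~\ref{sec:technical}. Neither involves any uniformity in $\gamma$.

\begin{lemma}[No grazing, irreducibility]\label{lem:paths}
Assume Hypotheses~\ref{hyp:O} and~\ref{hyp:Lip}, and let $\gamma,T>0$.
\begin{enumerate}
\item[(i)] For every $q\in\R^d$, $\PP_q(\oq\in\partial\cA_T)=0$.
\item[(ii)] If $f\geq0$ is continuous and not identically zero on $D$, then $K^{(\gamma)}_Tf>0$ and $\oK_Tf>0$ on $D$.
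\end{enumerate}
\end{lemma}

If $f$ is bounded and continuous on $\R^{2d}$, the map $(w,z)\mapsto f(w_T,z)\ind_{w\in\cA_T}$ is bounded, and continuous outside $\partial\cA_T\times\R^d$. Theorem~\ref{thm:process}, Lemma~\ref{lem:paths}(i) and the continuous mapping theorem therefore give, for such $f$,
\begin{equation}\label{eq:killed}
\theta_n\big(K^{(\gamma_n)}_Tf\big)\longrightarrow\theta\big(\oK_Tf\big)
\qquad\text{whenever $\gamma_n\to\infty$ and $\theta_n\to\theta$ weakly on $\R^{2d}$.}
\end{equation}
Note that $\theta$ is allowed to charge $\partial D$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\gamma_n\to\infty$, and write $\mu_n:=\mu^{(\gamma_n)}$ and $\Lambda_n:=\gamma_n\lambda_0^{(\gamma_n)}$. It suffices to find a subsequence along which $\mu_n\to\overline{\mu}\otimes\cM$ and $\Lambda_n\to\overline{\lambda}_0$. Quasi-stationarity says that, for all $T>0$ and all bounded or nonnegative measurable $f$,
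\begin{equation}\label{eq:qsd}
\e^{-\Lambda_nT}\mu_n(f)=\mu_n\big(K^{(\gamma_n)}_Tf\big).
\end{equation}
We use this identity three times.

\medskip\noindent\textbf{Step 1: the sequence $(\Lambda_n)$ is bounded.}
Fix a nonzero continuous function $f:\R^{2d}\to[0,1]$ with compact support $S\subset D$. By~\eqref{eq:qsd},
\[
\e^{-\Lambda_n}\mu_n(f)=\mu_n\big(K^{(\gamma_n)}_1f\big)\geq\mu_n(f)\,\inf_SK^{(\gamma_n)}_1f.
\]
The middle term is positive by Lemma~\ref{lem:paths}(ii). Hence $\mu_n(f)>0$, and $\e^{-\Lambda_n}\geq\inf_SK^{(\gamma_n)}_1f$. If $(\Lambda_n)$ were unbounded, then along a subsequence there would be points $x_n\to x$ in $S$ with $K^{(\gamma_n)}_1f(x_n)\to0$. Applying~\eqref{eq:killed} to $\theta_n=\delta_{x_n}$ would give $\oK_1f(x)=0$, contradicting Lemma~\ref{lem:paths}(ii).

\medskip\noindent\textbf{Step 2: the sequence $(\mu_n)$ is tight on $\R^{2d}$.}
On the event $\{Q\in\cA_1\}$ we have $|Q_1-Q_0|\leq\operatorname{diam}\cO$. So~\eqref{eq:qsd} with $f(q,p)=|p|$ and Lemma~\ref{lem:velocity} give
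\[
\int|p|\,\dd\mu_n
=\e^{\Lambda_n}\,\E_{\mu_n}\big[|P_1|\ind_{Q\in\cA_1}\big]
\leq\e^{\Lambda_n}\left(\sqrt{d\beta^{-1}}+\frac{\operatorname{diam}\cO+\|F\|_\infty}{\gamma_n}\right).
\]
The right-hand side is bounded by Step~1. Since $\cO$ is bounded, tightness follows.

\medskip\noindent\textbf{Step 3: identification of the limit.}
Along a subsequence, $\Lambda_n\to\lambda\in[0,\infty)$ and $\mu_n$ converges weakly to a probability measure $\mu$ on $\R^{2d}$. Let $m$ be its position marginal. By~\eqref{eq:killed} with $\theta_n=\mu_n$, we may pass to the limit in~\eqref{eq:qsd} for every bounded continuous $f$. This gives the equality of measures
\begin{equation}\label{eq:limit}
\e^{-\lambda T}\mu=\PP_m\big(\oq_T\in\cdot\,,\ \oq\in\cA_T\big)\otimes\cM
\qquad\text{for all }T>0.
\end{equation}
The right-hand side is a product measure carried by $D$, and $\e^{-\lambda T}>0$. Therefore $m(\cO)=1$ and $\mu=m\otimes\cM$. Taking position marginals in~\eqref{eq:limit} now gives
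\[
\PP_m(\oq_T\in\cdot\,,\ \overline{\tau}>T)=\e^{-\lambda T}m\qquad\text{for all }T>0.
\]
Thus $m$ is a QSD of~\eqref{eq:OL} on $\cO$ with exit rate $\lambda$. By Theorem~\ref{thm:OL}, $m=\overline{\mu}$ and $\lambda=\overline{\lambda}_0$.

Finally, $\mu_n$ and $\mu$ are all carried by $D$, and open subsets of $D$ are open in $\R^{2d}$. By the portmanteau theorem, $\mu_n\to\mu$ weakly on $D$ as well.
\end{proof}

\subsection{Proof of the technical lemma}\label{sec:technical}

Part (i) of Lemma~\ref{lem:paths} comes from Zaremba's cone condition, see~\cite[Section~4.2]{KS}. Part (ii) is the control argument of Stroock and Varadhan~\cite{SV}, which is elementary for additive noise.

\begin{proof}[Proof of Lemma~\ref{lem:paths}]
(i) A path in $\partial\cA_T$ meets $\partial\cO$ and stays in $\overline{\cO}$. Since $F$ is bounded, Girsanov's theorem reduces the claim to showing that $b:=q+\sigma W$ almost surely does not behave in this way on $[0,T]$. Let $\rho:=\inf\{t\geq0:b_t\in\partial\cO\}$. As $\partial\cO$ is Lebesgue-null, $\PP(\rho=T)=0$. By the strong Markov property on $\{\rho<T\}$, it remains to check that, for $y\in\partial\cO$, the path $y+\sigma W$ almost surely lies outside $\overline{\cO}$ at arbitrarily small times.

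Since $\cO$ is of class $\cC^2$, there is a nonempty open cone $\Gamma$ with vertex $0$ such that $y+v\notin\overline{\cO}$ for all small $v\in\Gamma$. By scaling, $\PP(W_t\in\Gamma)$ is a positive constant for $t>0$. So the event that $W_{1/j}\in\Gamma$ for infinitely many integers $j$ has positive probability. By Blumenthal's zero--one law, it has probability one.

\smallskip
(ii) Let $x=(q,p)\in D$, and choose $(q',p')\in D$ with $f(q',p')>0$. As $\cO$ is open and connected, there is a smooth curve $c:[0,T]\to\cO$ with $(c_0,\dot c_0)=(q,\gamma p)$ and $(c_T,\dot c_T)=(q',\gamma p')$. The pair $(c,\dot c/\gamma)$ solves~\eqref{eq:scaled} when $W$ is replaced by the path $w$ defined by
\[
\sigma w_t:=c_t-c_0-\int_0^tF(c_s)\,\dd s+\gamma^{-2}(\dot c_t-\dot c_0).
\]
By Gr\"onwall's lemma, the solution of~\eqref{eq:scaled} started at $x$ depends continuously on the driving path, in the supremum norm. Hence $Q\in\cA_T$ and $f(Q_T,P_T)>0$ as soon as $W$ is close enough to $w$. This has positive probability, because the Wiener measure charges every ball of $\cC_T$ centred at a path starting from $0$. Thus $K^{(\gamma)}_Tf(x)>0$.

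The same argument applies to~\eqref{eq:OL} once the term in $\gamma^{-2}$ is dropped from $w$. Requiring in addition that $Z$ be close to $p'$ gives $\oK_Tf(x)>0$.
\end{proof}

\end{document}
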